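\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb{C}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bG{\mathbf{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\fp{\mathfrak{p}}
\newcommand\eps{\varepsilon}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
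\newcommand\vol{\operatorname{vol}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Analytic torsion and sporadic primes]{Analytic torsion and sporadic primes in the homology of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the torsion in the twisted homology of a hyperbolic manifold involves many large primes. For every orientable hyperbolic three-manifold of finite volume, the homology groups with coefficients in the first $N$ symmetric powers of the holonomy have torsion at $\gg N\log\log N/\log N$ distinct primes, each of size $\gg N\log\log N$. The count agrees with the heuristic prediction up to logarithmic factors. The same holds on closed hyperbolic manifolds of any odd dimension, along any ray of highest weights not fixed by the Cartan involution. We do not assume that the manifold is arithmetic, nor that the Galois conjugates of the coefficients have a spectral gap. The proof extracts the primes from the exponentially small terms in the asymptotics of analytic torsion.
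\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The theorem of Cheeger and M\"uller \cite{Che79,Mul78,Mul93} computes the absolute value of the Reidemeister torsion, or R-torsion, of a flat bundle from the spectrum of the Hodge Laplacian. Suppose that the bundle is acyclic and comes from a local system $\Lambda$ of modules over the integers of a number field $F$. Its R-torsion $\tau$ is then an element of $F$, and
\begin{equation}\label{eq:norm}
	|N_{F/\bbQ}(\tau)|^{\pm1}=\prod_i |H_i(M;\Lambda)|^{(-1)^i}.
\end{equation}
Bergeron and Venkatesh \cite{BV13} used this to prove that the torsion in the homology of certain arithmetic groups grows exponentially with the level. Marshall and M\"uller \cite{MM13} and M\"uller and Pfaff \cite{MP14} proved exponential growth with the weight of the coefficients. Comparison theorems on manifolds with cusps, such as that of Albin, Rochon and Sher \cite{ARS18}, are motivated in part by the same application, which has been carried out in \cite{PR20,MR21,Ber26} among others.\\

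These theorems measure the torsion but do not factor it. For number theory the factorization matters, since a class of order $p$ is expected, and in many cases known \cite{Sch15}, to give a Galois representation in characteristic $p$. Primes that divide the level, or are comparable to the weight, can appear for elementary reasons coming from congruence quotients. The primes of greatest interest are the others, often called sporadic. Computations show them in abundance \cite{Sen11,AGMY20}, and Bergeron and Venkatesh \cite{BV13} expect larger and larger ones to occur. Exponential growth does not imply this, as it is consistent with all of the torsion being at small primes.

There is a second limitation. The norm in \eqref{eq:norm} is a product over all embeddings of $F$ into $\bbC$, and to bound it from below one has to control the small eigenvalues of the Laplacian for each of them. The results above therefore concern special arithmetic local systems, all of whose Galois conjugates have a spectral gap. For the holonomy of a general hyperbolic manifold only the geometric embedding is understood.

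In this paper we produce sporadic primes, in nearly the expected number, using the geometric embedding alone. Let $M$ be an orientable complete hyperbolic three-manifold of finite volume. Its holonomy lifts to $\SL_2(\bbC)$ and can be conjugated into $\SL_2(\cO)$, where $\cO=\cO_F[1/b]$ for a number field $F$ and an integer $b\geq1$. If $M$ has cusps we choose an \emph{acyclic} lift, meaning that each cusp subgroup contains an element of trace $-2$. Such lifts always exist, and for a knot complement both lifts are acyclic \cite{MFP14}.

\begin{maintheorem}[Sporadic primes for hyperbolic three-manifolds]\label{thm:three}
There is a constant $c>0$ such that, for all large $N$, at least
\begin{equation*}
	c\,\frac{N\log\log N}{\log N}
\end{equation*}
prime numbers $p>cN\log\log N$ divide the order of one of the finite groups
\begin{equation*}
	H_1(M;\Sym^m\cO^2),\qquad 1\leq m\leq N,
\end{equation*}
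where $m$ is restricted to be odd if $M$ has cusps.
\end{maintheorem}

In higher dimensions let $G$ be $\SO^0(2j+1,1)$ or $\Spin(2j+1,1)$, and let $M$ be the quotient of $\bbH^{2j+1}$ by a torsion-free cocompact lattice $\Gamma\subset G$. Let $\lambda=(\lambda_0,\ldots,\lambda_j)$ be a highest weight of $G$ that is not fixed by the Cartan involution, that is, $\lambda_j\neq0$. For a suitable ring $\cO$ as above, the representation of highest weight $n\lambda$ contains a $\Gamma$-invariant $\cO$-lattice $\Lambda_n$, and we choose one arbitrarily for each $n\geq1$. We write $\tau_n\in F^*$ for its R-torsion.

\begin{maintheorem}[Sporadic primes in odd dimensions]\label{thm:odd}
There is a constant $c>0$ such that the following hold for all large $N$.
\begin{itemize}
\item[(i)] The fractional ideals $(\tau_n)$, $N\leq n\leq 2N$, generate a group of rank at least $cN\log\log N/\log N$.
\item[(ii)] At least $cN\log\log N/\log N$ prime numbers $p>cN\log\log N$ divide the order of one of the finite groups $H_*(M;\Lambda_n)$, $N\leq n\leq 2N$.
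\end{itemize}
\end{maintheorem}

\begin{remark}
The rank in {\rm(i)} is at most $N+1$, so the exponent of $N$ there is sharp. A random integer whose logarithm is polynomial in $n$ has of the order of $\log n$ prime factors. Heuristically, then, the true number of primes in {\rm(ii)} is of order $N\log N$, which is within a factor $(\log N)^2$ of our bound.
\end{remark}

None of these classes lifts to characteristic zero, since the homology with complex coefficients vanishes. We should also say what is not proved. We obtain no estimate for the proportion of the torsion carried by the sporadic primes, and in dimensions above three we do not identify the degree in which they occur. The method does not apply to trivial coefficients or, more generally, when $\lambda_j=0$.\\

The proof is easiest to describe in dimension three. Write $q_\gamma$ for the eigenvalue of modulus less than one of a loxodromic element $\gamma$. A formula of M\"uller \cite{Mul12} states that
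\begin{equation}\label{eq:Muller}
	\log\left|\frac{\tau(M;\Sym^{m+2})}{\tau(M;\Sym^{m})}\right|
	=-\frac{m+2}{\pi}\vol(M)+\sum_{[\gamma]\ \mathrm{primitive}}\log|1-q_\gamma^{m+2}|,\qquad m\geq3.
\end{equation}
The growth theorems retain the volume term and discard the sum. We do the opposite. The $q_\gamma$ are algebraic, so there is a difference operator in $m$, with integer coefficients, that removes the volume term and the contributions of all the short geodesics outside a single Galois orbit. What remains decreases by a power of $\log N$ every few steps. These numbers can serve as the place values of a number system, and we find that the products $\prod\tau(M;\Sym^m)^{a_m}$, with $m\leq N$ and $|a_m|\leq N$, have at least $\exp(cN\log\log N)$ distinct absolute values. On the other hand, if only $r$ prime ideals occur in the torsions, then there are at most $N^{O(r+1)}$ such products. The other embeddings of $F$ enter this count only through the unit group, whose rank is fixed. For this reason we need no spectral information about them.

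We must know that something does remain, that is, that the contributions of different geodesics do not cancel. We deduce this from the Selberg trace formula, which expresses a smoothed sum over geodesics as a non-zero almost periodic function.\\

The expression of analytic torsion through closed geodesics goes back to Fried \cite{Fri86}. For the coefficients used here it is due to Wotzke \cite{Wot08}, M\"uller \cite{Mul12} and M\"uller and Pfaff \cite{MP12,MP13}, and on manifolds with cusps to Menal-Ferrer and Porti \cite{MFP14}; see also \cite{BDHP22}. We use these formulas as they stand. Marshall and M\"uller \cite{MM13} already relate the orders of torsion groups to a special value of the Ruelle zeta function, and Calegari and Venkatesh \cite{CV19} use the Cheeger-M\"uller theorem to compare the torsion of two different manifolds.

Bounding the number of primes from below by counting the integers they generate is an old device, familiar from Erd\H{o}s's proof that there are infinitely many primes. The closest precedent that we know for exploiting an Euler product is the work of Luca, Pizarro-Madariaga and Pomerance \cite{LPP15}. They combine the rapid convergence of $\zeta(2n)$ to $1$ with linear forms in logarithms to find prime factors of Bernoulli numbers. For abelian towers, where the torsion is given by the values of a single polynomial, the number of prime divisors is studied in \cite{LV23}. We know of no published lower bound for the number of sporadic primes in the setting of Theorems \ref{thm:three} and \ref{thm:odd}.\\

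Section \ref{sec:RT} fixes notation and bounds the height of the R-torsion. In \S\ref{sec:AT} we expand the analytic torsion as a sum of exponentials with algebraic bases, and in \S\ref{sec:Spec} we show that this expansion has non-zero terms at every scale. Section \ref{sec:Count} contains the counting argument, which involves no geometry. The theorems are proved in \S\ref{sec:Primes}.

\section{Hyperbolic manifolds and Reidemeister torsion}\label{sec:RT}

In this section we describe the flat bundles that we consider and record the arithmetic properties of their R-torsion.

\subsection{Flat bundles}

Let $j\geq1$, let $G$ be $\SO^0(2j+1,1)$ or $\Spin(2j+1,1)$, let $\Gamma\subset G$ be a torsion-free lattice, and let $M=\Gamma\backslash\bbH^{2j+1}$. For $n\geq1$ we denote by $V_n$ the irreducible complex representation of $G$ of highest weight $\mu+n\lambda$. We treat two cases together.

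\begin{itemize}
\item {\bf The closed case.} Here $M$ is compact, $\mu=0$, and $\lambda$ is a highest weight with $\lambda_0\geq\cdots\geq\lambda_j>0$. The case $\lambda_j<0$ reduces to this one by reversing the orientation. For $G=\SL_2(\bbC)$ and $\lambda=(\frac12,\frac12)$ we have $V_n=\Sym^n\bbC^2$.
\item {\bf The cusped case.} Here $G=\SL_2(\bbC)$, $M$ is not compact, and each cusp subgroup of $\Gamma$ contains an element of trace $-2$. We take $\mu=(\frac12,\frac12)$ and $\lambda=(1,1)$, so that $V_n=\Sym^{2n+1}\bbC^2$.
\end{itemize}
In both cases $H_*(M;V_n)=0$; see \cite[Theorem VII.6.7]{BW00} and \cite{MFP12,MFP14}. All constants below may depend on $\Gamma$ and $\lambda$.

The complexification of $G$ is the group of complex points of a Chevalley group $\bG$, whose representations are defined over $\bbZ$. By rigidity, $\Gamma$ is conjugate to a subgroup of $\bG(F)$ for a number field $F\subset\bbC$ (\cite[Chapters VI, VII]{Rag72}, \cite[Chapter 3]{MaR03}). As $\Gamma$ is finitely generated, we may assume that $\Gamma\subset\bG(\cO)$ with $\cO=\cO_F[1/b]$. Let $\Lambda_n\subset V_n(F)$ be any $\Gamma$-invariant $\cO$-lattice. The groups $H_i(M;\Lambda_n)$ are finitely generated torsion $\cO$-modules, hence finite. Extending $F$ does not change the set of prime numbers dividing their orders, and replacing $b$ by a multiple removes only the primes dividing that multiple. So the choice of $\cO$ is immaterial.

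\subsection{R-torsion and heights}

Fix a finite triangulation of $M$, or of its compact core, and lifts of the cells to the universal cover. A basis of $V_n(F)$ determines a basis of the acyclic complex $C_*(M;V_n(F))$. We denote its R-torsion by $\tau_n\in F^*$. It is an alternating product of minors of the boundary maps. Up to sign it is independent of all choices, because $\Gamma$ acts with determinant one and $\chi(M)=0$. Of the two reciprocal conventions we use the one for which $|\tau_n|$ is the analytic torsion when $M$ is closed.

Let $\fp$ be a prime of $\cO$. Computing $\tau_n$ in a basis of the localization of $\Lambda_n$ at $\fp$, we have
\begin{equation}\label{eq:ord}
	\ord_\fp\tau_n=\pm\sum_i(-1)^i\operatorname{length}_{\cO_\fp}H_i(M;\Lambda_n)_\fp.
\end{equation}

We write $h$ for the absolute logarithmic Weil height, and we use its standard properties \cite[Chapter 1]{BG06}. Conjugate numbers have the same height, $h(z^{-1})=h(z)$, $h(zw)\leq h(z)+h(w)$, and $h(z+w)\leq h(z)+h(w)+\log2$. A non-zero algebraic number $z$ of degree at most $D$ satisfies Liouville's inequality
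\begin{equation}\label{eq:Liouville}
	\big|\log|z|\big|\leq D\,h(z).
\end{equation}

\begin{lemma}\label{lem:height}
There is a constant $C$ such that $h(\tau_n)\leq n^C$ for all $n\geq2$.
\end{lemma}

\begin{proof}
The dimension of $V_n$ is polynomial in $n$. The height of a determinant is bounded by a polynomial in its size and the heights of its entries. Moreover, only finitely many elements of $\Gamma$ occur in the boundary maps. So it suffices to find bases of $V_n(F)$ in which each fixed $\gamma\in\Gamma$ has entries of height $n^{O(1)}$.

In the cusped case the monomial basis will do. In the closed case let $v\in V_1(\bbQ)$ be a highest weight vector and let $v^*$ be a lowest weight vector of the dual. Let $U^-$ and $U^+$ be the opposite maximal unipotent subgroups of $\bG$. The vectors $(uv)^{\otimes n}$, $u\in U^-$, span $V_n\subset V_1^{\otimes n}$, and the functionals $(u'v^*)^{\otimes n}$, $u'\in U^+$, span its dual. They are polynomials of degree $O(n)$ in exponential coordinates on $U^\mp$. We can therefore select bases given by elements $u_1,u_2,\ldots$ and $u'_1,u'_2,\ldots$ whose coordinates are integers of size $O(n)$. The matrix
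\begin{equation*}
	B(\gamma)=\big(\langle u'_iv^*,\gamma u_kv\rangle^n\big)_{i,k}
\end{equation*}
has entries of height $O(n\log n)$, and $\gamma$ acts by $B(1)^{-1}B(\gamma)$.
\end{proof}

Each loxodromic element $\gamma\in\Gamma$ is conjugate in $G$ to the product of a translation of length $\ell_\gamma>0$ and a commuting rotation $m_\gamma$ in $\SO(2j)$ or $\Spin(2j)$. We write $\nu_\gamma$ for the largest integer such that $\gamma$ is a $\nu_\gamma$-th power in $\Gamma$. Sums over $[\gamma]$ run over the loxodromic conjugacy classes of $\Gamma$. The lengths $\ell_\gamma$ are bounded away from zero, and
\begin{equation}\label{eq:geodcount}
	\#\{[\gamma]:\ell_\gamma\leq L\}=O(e^{2jL}).
\end{equation}

\begin{lemma}\label{lem:eigen}
Fix a representation of $\bG$. The eigenvalues of a loxodromic element $\gamma\in\Gamma$ in this representation are algebraic numbers of bounded degree and of height $O(\ell_\gamma)$.
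\end{lemma}

\begin{proof}
The characteristic polynomial of $\gamma$ has fixed degree and coefficients in $F$. The matrices of $\Gamma$ are integral at all but finitely many places $w$ of $F$. Fix $o\in\bbH^{2j+1}$ and let $R=1+\dist(o,\gamma o)$. Every closed geodesic meets a fixed compact subset of $M$, so after conjugating $\gamma$ we have $R=O(\ell_\gamma)$. It remains to see that $\log\norm{\gamma}_w=O(R)$ for each place $w$. In the closed case this holds because $\gamma$ has word length $O(R)$.

In the cusped case fix an invariant family of horoballs about the cusps, at mutual distance at least one and not containing $o$. Cut the segment from $o$ to $\gamma o$ where it enters or leaves a horoball, and at unit intervals outside the horoballs. There are $O(R)$ cut points, each within bounded distance of $\Gamma o$. Hence $\gamma$ is a product of $O(R)$ factors, each lying either in a fixed finite set or in one of finitely many cusp subgroups. The factors $p_i$ of the second kind satisfy $\sum\dist(o,p_io)=O(R)$. Now $p_i$ has word length $O(e^{\dist(o,p_io)/2})$ in its cusp subgroup, which is abelian and acts by unipotent matrices up to sign. Thus $\log\norm{p_i}_w=O(1+\dist(o,p_io))$, and the claim follows.
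\end{proof}

\section{Analytic torsion and closed geodesics}\label{sec:AT}

In this section we recall the exact formula for $\log|\tau_n|$ and rewrite it as a sum of exponential functions of $n$.

\subsection{The geodesic expansion}

Let $\sigma$ be an irreducible representation of the group of rotations about a geodesic, and let $\sigma'$ be obtained from it by changing the sign of the last entry of the highest weight. Set
\begin{equation*}
	\cL(\gamma,\sigma)=\frac{\big(\tr\sigma(m_\gamma)+\tr\sigma'(m_\gamma)\big)\,e^{-j\ell_\gamma}}{\det\big(1-e^{-\ell_\gamma}m_\gamma\,\big|\,\bbR^{2j}\big)}.
\end{equation*}
Write $\mu+n\lambda=(w_0,\ldots,w_j)$. For $0\leq k\leq j$ let
\begin{equation*}
	s_k(n)=w_k+j-k,
\end{equation*}
and let $\sigma_k(n)$ be the representation of highest weight $(w_0+1,\ldots,w_{k-1}+1,w_{k+1},\ldots,w_j)$.

\begin{theorem}[M\"uller, M\"uller-Pfaff, Menal-Ferrer-Porti]\label{thm:formula}
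There is a polynomial $Q$ such that, for all large $n$,
\begin{equation}\label{eq:formula}
	\log|\tau_n|=Q(n)+\sum_{k=0}^j\sum_{[\gamma]}\frac{(-1)^{k+1}}{2\nu_\gamma}\,\cL(\gamma,\sigma_k(n))\,e^{-s_k(n)\ell_\gamma}.
\end{equation}
\end{theorem}

Let us explain how this is read off from the sources. In the closed case let $\Delta_p$ be the Hodge Laplacian on $p$-forms with values in $V_n$, for the admissible metric. M\"uller and Pfaff \cite{MP12,MP13} show that
\begin{multline*}
	\sum_p(-1)^pp\,\Tr(e^{-t\Delta_p})
	=\sum_{k=0}^j(-1)^{k+1}e^{-ts_k(n)^2}\Big(\vol(M)\int_\bbR e^{-tr^2}P_{\sigma_k(n)}(ir)\,dr\\
	+\sum_{[\gamma]}\frac{\ell_\gamma}{\nu_\gamma}\,\cL(\gamma,\sigma_k(n))\,\frac{e^{-\ell_\gamma^2/4t}}{\sqrt{4\pi t}}\Big).
\end{multline*}
Here $P_\sigma$ is the suitably normalized Plancherel density, which is a polynomial in its argument and in the highest weight of $\sigma$. The logarithm of the analytic torsion is half of the zeta-regularized integral of this expression against $dt/t$. The first term in the bracket contributes a fixed multiple of $\int_0^{s_k(n)}P_{\sigma_k(n)}(r)\,dr$, a polynomial in $n$. For the second we use
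\begin{equation*}
	\int_0^\infty e^{-ts^2}\,\frac{e^{-\ell^2/4t}}{\sqrt{4\pi t}}\,\frac{dt}t=\frac{e^{-s\ell}}{\ell}.
\end{equation*}
By \eqref{eq:geodcount} the sum converges absolutely once every $s_k(n)$ exceeds $j$. M\"uller's theorem \cite{Mul93} then gives \eqref{eq:formula}.

If $j=1$ and $V_n=\Sym^m\bbC^2$, the denominator of $\cL$ is $|1-q_\gamma^2|^2$. The terms $k=0$ and $k=1$ then combine to give
\begin{equation*}
	\sum_{[\gamma]}\frac1{\nu_\gamma}\Re\frac{q_\gamma^{m+2}}{1-q_\gamma^2},
\end{equation*}
so \eqref{eq:formula} is the result of summing \eqref{eq:Muller} over $m$. In the cusped case \eqref{eq:Muller} holds for odd $m\geq3$ by the work of Menal-Ferrer and Porti \cite{MFP14}; see also \cite{BDHP22}. It is the limit of the closed formula along Dehn fillings to which the lift extends. The factors of the core geodesics cancel against the torsions of the solid tori, up to a factor tending to one, and the remaining length spectrum converges with a uniform bound of the form \eqref{eq:geodcount}.

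\subsection{Algebraic bases}

The highest weight of $\sigma_k(n)$ is an affine function of $n$, with slope $(\lambda_0,\ldots,\lambda_{k-1},\lambda_{k+1},\ldots,\lambda_j)$. By the Weyl character formula, together with l'H\^opital's rule if $m_\gamma$ is singular, the term of \eqref{eq:formula} indexed by $k$ and $\gamma$ can be written as
\begin{equation}\label{eq:term}
	\frac{(-1)^{k+1}}{2\nu_\gamma}\,\cL(\gamma,\sigma_k(n))\,e^{-s_k(n)\ell_\gamma}=\sum_{z\in Z(\gamma,k)}c_{\gamma,k,z}(n)\,z^n.
\end{equation}
Here the $c_{\gamma,k,z}$ are polynomials of degree at most $j^2$, and $Z(\gamma,k)$ is the set of numbers $e^{\xi}(m_\gamma)e^{-\lambda_k\ell_\gamma}$, where $\xi$ runs over the signed permutations of the slope. The identity holds for all $n\geq0$, and for all $n\in\bbZ$ if $j=1$.

The elements of $Z(\gamma,k)$ are eigenvalues of $\gamma$ in the sum of the two representations of highest weights $(\lambda_0,\ldots,\lambda_{j-1},\pm\lambda_j)$. By Lemma \ref{lem:eigen} they are algebraic of bounded degree, and
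\begin{equation}\label{eq:bases}
	h(z)=O(\ell_\gamma),\qquad \log\frac1{|z|}=\lambda_k\ell_\gamma\geq\lambda_j\ell_\gamma.
\end{equation}
In particular a given $z$ arises from only finitely many pairs $([\gamma],k)$. We denote its total coefficient by
\begin{equation*}
	c_z(n)=\sum_{[\gamma],k}c_{\gamma,k,z}(n).
\end{equation*}

\section{Closed geodesics and the spectrum}\label{sec:Spec}

Different geodesics can give the same base $z$, and their coefficients may cancel. In this section we use the spectrum of $M$ to show that they do not always do so.

\subsection{The trace formula}

We need the Selberg trace formula only for test functions supported away from length zero.

\begin{lemma}\label{lem:trace}
There is an integer $n_*$, for which \eqref{eq:term} holds, with the following property. For each $0\leq k\leq j$ there are a discrete set $\cS_k\subset\bbC$ and non-zero numbers $a_{k,\rho}$, $\rho\in\cS_k$, such that
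\begin{equation}\label{eq:trace}
	\sum_{[\gamma]}\frac{\ell_\gamma}{\nu_\gamma}\,\cL(\gamma,\sigma_k(n_*))\,\phi(\ell_\gamma)
	=\sum_{\rho\in\cS_k}a_{k,\rho}\int_0^\infty\phi(u)e^{\rho u}\,du
\end{equation}
for all $\phi\in C_c^\infty(0,\infty)$, and $\sum_{|\rho|\leq T}|a_{k,\rho}|$ grows at most polynomially in $T$. In the closed case $\cS_k$ consists of infinitely many points of $i\bbR$ and finitely many real points. In the cusped case $\cS_k\subset i\bbR$ and $\cS_j$ is not empty.
\end{lemma}

\begin{proof}
In the closed case take $n_*=1$ and put $\sigma=\sigma_k(1)$. Then \eqref{eq:trace} is the trace formula for the graded locally homogeneous bundle associated to $\sigma\oplus\sigma'$ \cite[Chapter 3]{BO95}, applied to the even extension of $\phi$. The numbers $-\rho^2$ are the eigenvalues of non-zero graded multiplicity of a self-adjoint operator of Laplace type on this bundle. Only finitely many of them are negative. There are infinitely many in all because the graded rank $2\dim\sigma$ is not zero, so the graded heat trace is unbounded as $t\to0$. The identity does not contribute: the Plancherel density is a polynomial, so its Fourier transform is supported at $u=0$.

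In the cusped case let $\cH\subset L^2(\Gamma\backslash G)$ be the subspace on which the central element $-1$ acts by $-1$. It is non-zero because $-1\notin\Gamma$. Consider a cusp, with unipotent group $U$. The constant term there of an element of $\cH$ is invariant under $U$ and under the cusp subgroup. The latter contains $-u$ for some $u\in U$, so the constant term is invariant under $-1$ and must vanish. Thus $\cH$ consists of cusp forms. It decomposes discretely, with a polynomial bound on the spectrum, and each $f\in C_c^\infty(G)$ acts on it by an operator of trace class \cite{War79,Don82}. As $-1$ acts non-trivially, every constituent of $\cH$ is a unitary principal series representation, induced from a character of $\Spin(2)$ of weight in $\frac12+\bbZ$.

Let $\sigma$ be such a character. The loxodromic elements of $G$ are regular, so we can choose $f\in C_c^\infty(G)$, supported on them and with $f(-g)=-f(g)$, whose normalized orbital integral at an element of length $\ell$ and rotation $m$ is $\phi(\ell)(\sigma(m)+\sigma'(m))$. Such an $f$ annihilates the orthogonal complement of $\cH$. Its trace is therefore the integral of $\sum_{\gamma\in\Gamma}f(x^{-1}\gamma x)$ over $\Gamma\backslash G$. Only finitely many loxodromic classes contribute, and unfolding gives a constant multiple of the left side of \eqref{eq:trace}, with $\sigma$ in place of $\sigma_k(n_*)$. The trace of $f$ in a principal series representation is the Fourier transform of its normalized orbital integral. This gives the right side, with $\rho$ running over the parameters of the constituents induced from $\sigma$ or $\sigma'$, and with positive coefficients. Finally, $\sigma_1(n)$ has weight $n+\frac32$, so we can choose $n_*\geq-1$ for which such a constituent exists with $\sigma=\sigma_1(n_*)$.
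\end{proof}

\subsection{Non-vanishing of the coefficients}

\begin{proposition}\label{prop:nonzero}
There is a constant $C$ such that, for every large $t$, some base $z$ satisfies
\begin{equation*}
	t\leq\log\frac1{|z|}\leq2t,\qquad |c_z(n_*)|\geq e^{-Ct}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $v(z)=\log(1/|z|)$. For $\psi\in C_c^\infty(0,1)$ and $t>0$ consider the finite sum
\begin{equation*}
	\Phi(t)=\sum_z c_z(n_*)\Big(\frac z{|z|}\Big)^{n_*}v(z)\,\psi(v(z)-t).
\end{equation*}
Let $\beta_k=(\mu_k+j-k)/\lambda_k$, so that $s_k(n)=(n+\beta_k)\lambda_k$. In both of our cases $\beta_j<\beta_k$ for every $k<j$. Write $\hat\psi(s)=\int\psi(v)e^{sv}\,dv$. By \eqref{eq:term} and \eqref{eq:trace},
\begin{align*}
	\Phi(t)&=\sum_{k=0}^j\frac{(-1)^{k+1}\lambda_k}2\sum_{[\gamma]}\frac{\ell_\gamma}{\nu_\gamma}\,\cL(\gamma,\sigma_k(n_*))\,e^{-\beta_k\lambda_k\ell_\gamma}\,\psi(\lambda_k\ell_\gamma-t)\\
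	&=\sum_{k=0}^j\frac{(-1)^{k+1}}2\sum_{\rho\in\cS_k}a_{k,\rho}\,\hat\psi\Big(\frac\rho{\lambda_k}-\beta_k\Big)\,e^{(\rho/\lambda_k-\beta_k)t}.
\end{align*}
The last series converges absolutely because $\hat\psi$ decays rapidly on vertical lines.

Call the exponent $\rho/\lambda_k-\beta_k$ exceptional if $\rho\notin i\bbR$. There are finitely many exceptional exponents, all real, and there are none in the cusped case. By Lemma \ref{lem:trace} there is thus a point $\rho_*\in\cS_j\cap i\bbR$ for which $\rho_*/\lambda_j-\beta_j$ differs from all of them. By applying a constant coefficient differential operator to a suitable bump function, we choose $\psi$ so that $\hat\psi$ vanishes at the exceptional exponents but not at this one. Then
\begin{equation*}
	e^{\beta_jt}\Phi(t)=\Phi_0(t)+o(1)\quad\text{as }t\to\infty,
\end{equation*}
where $\Phi_0$ is an absolutely convergent trigonometric series with distinct frequencies and at least one non-zero coefficient.

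The function $\Phi_0$ is therefore uniformly almost periodic and not identically zero. So there are $c_0,C_0>0$ such that every interval of length $C_0$ contains a point where $|\Phi_0|\geq2c_0$. For large $t$ we obtain $t'\in[t,t+C_0]$ with $|\Phi(t')|\geq c_0e^{-\beta_jt'}$. The sum defining $\Phi(t')$ involves only bases with $t\leq v(z)\leq2t$, and there are $e^{O(t)}$ of these by \eqref{eq:geodcount} and \eqref{eq:bases}. One of them has the required coefficient.
\end{proof}

\section{Counting linear combinations}\label{sec:Count}

In this section we show that a sequence with an expansion of the kind just obtained has many distinct integer linear combinations with small coefficients.

\begin{proposition}\label{prop:count}
Let $(x_n)$ be a sequence of real numbers, $Q$ a polynomial, and $A\geq2$ and $n_*$ integers. Suppose that for every real $L\geq A$ there is a decomposition
\begin{equation*}
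	x_n=Q(n)+\sum_{z\in Z_L}c_{z,L}(n)\,z^n+\eps_L(n),\qquad n\geq A,
\end{equation*}
in which the $c_{z,L}$ are complex polynomials of degree less than $A$ and the following hold.
\begin{itemize}
\item[(a)] The set $Z_L$ consists of at most $e^{AL}$ algebraic numbers $z$ of degree at most $A$, with $0<|z|<1$, $h(z)\leq AL$ and $h(z)\leq A\log(1/|z|)$.
\item[(b)] We have $|\eps_L(n)|\leq e^{-nL/A}$.
\item[(c)] Whenever $t\geq A$ and $L\geq At$, there is $z_0\in Z_L$ with $t\leq\log(1/|z_0|)\leq2t$ and $|c_{z_0,L}(n_*)|\geq e^{-At}$.
\end{itemize}
Then there is $c>0$ such that, for all large $N$, the sums
\begin{equation*}
	\sum_{N\leq n\leq2N}a_nx_n,\qquad a_n\in\bbZ,\quad|a_n|\leq N,
\end{equation*}
take at least $\exp(cN\log\log N)$ distinct values.
\end{proposition}

\begin{proof}
Set
\begin{equation*}
	t=\delta\log\log N,\qquad L=6A^5t,
\end{equation*}
where $\delta>0$ will be fixed in Step 3 and $N$ is large in terms of $\delta$. The constants $C_1\leq C_2\leq C_3$ below depend only on $A$, $n_*$ and $Q$. We write $S$ for the shift $(Sx)_n=x_{n+1}$, and $\norm P$ for the sum of the absolute values of the coefficients of a polynomial $P$.

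\smallskip
\emph{Step 1: isolating one Galois orbit.} Choose $z_0$ as in (c), and let $\Sigma$ be the set of its Galois conjugates that lie in $Z_L$. By \eqref{eq:Liouville} and (a) we have $t/A\leq h(z_0)\leq2At$. All elements of $\Sigma$ have this same height, so (a) and \eqref{eq:Liouville} give
\begin{equation}\label{eq:annulus}
	e^{-2A^2t}\leq|z|\leq e^{-t/A^2},\qquad z\in\Sigma.
\end{equation}
Let
\begin{equation*}
	P(X)=(X-1)^{\deg Q+1}\prod_f f(X)^A\ \in\bbZ[X],
\end{equation*}
where $f$ runs over the distinct minimal polynomials over $\bbZ$ of the elements of $Z_L\setminus\Sigma$. Each has Mahler measure at most $e^{A^2L}$, so $\norm f\leq2^Ae^{A^2L}$. Hence
\begin{equation}\label{eq:sizeP}
	\deg P+\log\norm P\leq e^{C_1L}.
\end{equation}
The numbers $P(z_0)$ and $z-z_0$, for $z\in\Sigma\setminus\{z_0\}$, are non-zero and have degree at most $A^2$. By \eqref{eq:Liouville} and \eqref{eq:sizeP} they all have modulus at least $\exp(-e^{C_2L})$.

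The operator $P(S)$ annihilates $Q(n)$ and each $c_{z,L}(n)z^n$ with $z\notin\Sigma$. Thus $y=P(S)x$ satisfies
\begin{equation}\label{eq:error}
	|y_n-r_n|\leq\norm Pe^{-nL/A}=\norm Pe^{-6A^4tn},\qquad n\geq A,
\end{equation}
where the sequence $r$, defined for all $n\in\bbZ$, is obtained by applying $P(S)$ to $\sum_{z\in\Sigma}c_{z,L}(n)z^n$.

\smallskip
\emph{Step 2: the size of $r$.} Let $g(X)=\prod_{z\in\Sigma}(X-z)^A$ and $d=\deg g\leq A^2$. Then $g(S)r=0$. Put
\begin{equation*}
	E(n)=\max_{0\leq i<d}|r_{n+i}|,\qquad W=3A^2.
\end{equation*}
We claim that, for large $t$ and all $n\in\bbZ$,
\begin{equation}\label{eq:three}
	E(n_*)\geq\exp(-e^{C_3L}),\qquad E(n+1)\geq e^{-3A^4t}E(n),\qquad E(n+W)\leq e^{-t}E(n).
\end{equation}

For the first inequality let $u_n=c_{z_0,L}(n)z_0^n$ and $g_1=g/(X-z_0)^A$, so that $g_1(S)r=(g_1P)(S)u$. Let $B$ be the Taylor polynomial of degree $A-1$ of $1/(g_1P)$ at $z_0$. Since $(S-z_0)^Au=0$, we have $u=(Bg_1)(S)r$. The degree of $Bg_1$ is less than $d$, so
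\begin{equation*}
	|u_{n_*}|\leq\norm{Bg_1}\,E(n_*).
\end{equation*}
Step 1 bounds $(g_1P)(z_0)$ from below and the first $A$ derivatives of $g_1P$ at $z_0$ from above, and gives $\log\norm{Bg_1}\leq e^{O(L)}$. By (c) we have $|u_{n_*}|\geq e^{-(A+2|n_*|)t}$. This proves the first inequality.

For the second, solve the recurrence $g(S)r=0$ for $r_n$ in terms of $r_{n+1},\ldots,r_{n+d}$. We have $\norm g\leq2^d$, and $|g(0)|\geq e^{-2A^4t}$ by \eqref{eq:annulus}. Hence $E(n)\leq2^de^{2A^4t}E(n+1)$.

For the third, list the roots of $g$ with multiplicity as $\zeta_1,\ldots,\zeta_d$. Newton's interpolation formula reads
\begin{equation*}
	X^m\equiv\sum_{i=0}^{d-1}\mathsf h_{m-i}(\zeta_1,\ldots,\zeta_{i+1})\prod_{l=1}^i(X-\zeta_l)\pmod g,
\end{equation*}
where $\mathsf h_e$ is the sum of all monomials of degree $e$. If $W\leq m<W+d$, then $2A^2\leq m-i\leq4A^2$. By \eqref{eq:annulus} the right side then has norm $O(e^{-2t})$, with a constant depending only on $A$. So $|r_{n+m}|\leq e^{-t}E(n)$ for these $m$, which completes the proof of \eqref{eq:three}.

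\smallskip
\emph{Step 3: place values.} Fix $\delta$ so small that $e^t$ and $e^{C_3L}$ are at most $\sqrt{\log N}$. For $n\geq N$ the first two inequalities of \eqref{eq:three} give
\begin{equation*}
	E(n)\geq\exp\big(-\sqrt{\log N}-3A^4t(n-n_*)\big).
\end{equation*}
Comparing with \eqref{eq:sizeP} and \eqref{eq:error}, we see that $|y_{n+i}-r_{n+i}|\leq\frac12E(n)$ for $0\leq i<d$, once $N$ is large.

Let $I=\lfloor N/(2W)\rfloor$. For $0\leq i<I$ choose $n_i\in[N+iW,N+iW+d)$ with $|r_{n_i}|=E(N+iW)$. The $n_i$ are distinct, and
\begin{equation*}
	\tfrac12E(N+iW)\leq|y_{n_i}|\leq\tfrac32E(N+iW).
\end{equation*}
Thus the $y_{n_i}$ are non-zero and, by the third inequality of \eqref{eq:three}, $|y_{n_{i+1}}|\leq3e^{-t}|y_{n_i}|$. It follows that the numbers
\begin{equation}\label{eq:digits}
	\sum_{i=0}^{I-1}b_i\,y_{n_i},\qquad b_i\in\bbZ,\quad0\leq b_i\leq e^t/12,
\end{equation}
are pairwise distinct. Indeed, if two digit sequences first differ at $i$, that place contributes at least $|y_{n_i}|$ to the difference, while the later places contribute at most $\frac12|y_{n_i}|$.

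Since $y=P(S)x$, each number \eqref{eq:digits} has the form $\sum a_nx_n$ with integers $|a_n|\leq e^t\norm P\leq N$. The indices satisfy $N\leq n\leq\frac32N+\deg P\leq2N$. There are at least $(e^t/12)^I$ such numbers, and this is at least $\exp(cN\log\log N)$ with $c=\delta/(4W)$.
\end{proof}

\section{Prime divisors of the torsion}\label{sec:Primes}

We now compare the lower bound of \S\ref{sec:Count} with an upper bound coming from unique factorization of ideals. The following statement covers both of the cases of \S\ref{sec:RT}. In the closed case it is Theorem \ref{thm:odd}.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for all large $N$, the fractional ideals $\tau_n\cO_F$, $N\leq n\leq2N$, generate a group of rank at least $cN\log\log N/\log N$. Moreover, at least $cN\log\log N/\log N$ prime numbers $p>cN\log\log N$ divide the order of one of the groups $H_*(M;\Lambda_n)$, $N\leq n\leq2N$.
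\end{theorem}

\begin{proof}
We first check that $x_n=\log|\tau_n|$ satisfies the hypotheses of Proposition \ref{prop:count} for a sufficiently large $A$. In \eqref{eq:formula}, expand the terms with $\ell_\gamma\leq L$ by means of \eqref{eq:term}, and let $\eps_L(n)$ be the sum of the others. Then (a) follows from \eqref{eq:geodcount} and \eqref{eq:bases}. Each term of \eqref{eq:formula} is $O(n^{j^2}e^{-n\lambda_j\ell_\gamma})$, so \eqref{eq:geodcount} gives
\begin{equation*}
	\eps_L(n)=O\big(n^{j^2}e^{-(n\lambda_j-2j)L}\big)
\end{equation*}
for large $n$, and hence (b). If $\log(1/|z|)\leq2t$, then every geodesic contributing to $c_z$ has length at most $2t/\lambda_j$, so $c_{z,L}=c_z$ for $L\geq2t/\lambda_j$. Thus (c) follows from Proposition \ref{prop:nonzero}. We conclude that there are at least $\exp(c_1N\log\log N)$ distinct elements
\begin{equation}\label{eq:products}
	\alpha=\prod_{N\leq n\leq2N}\tau_n^{a_n}\in F^*,\qquad a_n\in\bbZ,\quad|a_n|\leq N,
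\end{equation}
for some $c_1>0$.

Let $r$ be the rank of the group generated by the ideals $\tau_n\cO_F$, $N\leq n\leq2N$. There are $r$ distinct primes $\fp_1,\ldots,\fp_r$ of $\cO_F$ such that $(\ord_{\fp_1},\ldots,\ord_{\fp_r})$ is injective on this group, and each $\ord_{\fp_i}$ is non-zero on some $\tau_n$. By Lemma \ref{lem:height}, every $\alpha$ in \eqref{eq:products} has height at most $H=N^{C}$, for a suitable constant $C$. Therefore
\begin{equation*}
	|\ord_{\fp_i}\alpha|\leq[F:\bbQ]\,H/\log2,
\end{equation*}
and there are at most $N^{O(r)}$ possibilities for the ideal $\alpha\cO_F$. Two elements with the same ideal differ by a unit of height at most $2H$. By Dirichlet's unit theorem there are $O(H^{[F:\bbQ]})$ such units. Altogether
\begin{equation*}
	\exp(c_1N\log\log N)\leq N^{O(r+1)},
\end{equation*}
which is the required lower bound for $r$.

Only boundedly many of the $\fp_i$ divide $b$. By \eqref{eq:ord}, each of the others lies in the support of $H_*(M;\Lambda_n)$ for some $N\leq n\leq2N$. At most $[F:\bbQ]$ of them lie over the same prime number. So at least $c_2N\log\log N/\log N$ prime numbers divide the orders of these groups, for some $c_2>0$. For fixed $c$ and large $N$ there are at most $2cN\log\log N/\log N$ primes up to $cN\log\log N$. Any $c\leq c_2/3$ therefore gives the second assertion.
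\end{proof}

In dimension three the large primes can occur in only one degree.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Apply Theorem \ref{thm:main} with $\lfloor N/5\rfloor$ in place of $N$, taking $\Lambda_n=\Sym^n\cO^2$ in the closed case and $\Lambda_n=\Sym^{2n+1}\cO^2$ in the cusped case. This gives the required number of primes $p>cN\log\log N$ dividing the order of $H_*(M;\Lambda)$, for some $\Lambda=\Sym^m\cO^2$ with $1\leq m\leq N$. For large $N$ these primes exceed $m$. It suffices to show that $H_i(M;\Lambda)$ has no $p$-torsion for $i\neq1$ when $p>m$ is large.

By strong approximation \cite{Wei84}, for all but finitely many primes $\fp$ of $\cO$ the image of $\Gamma$ in $\SL_2(\cO/\fp)$ contains a conjugate, over the algebraic closure, of $\SL_2(\bbF_p)$, where $p$ is the residue characteristic. For $0<m<p$ the module $\Lambda/\fp\Lambda$ is then irreducible and non-trivial, so it has neither invariants nor coinvariants. The absence of coinvariants shows that $H_0(M;\Lambda)$ has no $\fp$-torsion.

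If $M$ is closed, Poincar\'e duality gives $H_3(M;\Lambda)=H^0(M;\Lambda)=0$ and $H_2(M;\Lambda)=H^1(M;\Lambda)$. The submodule of $H^1(M;\Lambda)$ annihilated by $\fp$ is a quotient of $H^0(M;\Lambda/\fp\Lambda)=0$. If $M$ has cusps, it is homotopy equivalent to a finite two-dimensional complex. Then $H_2(M;\Lambda)$ is both torsion-free and finite, and so vanishes. In either case the $p$-torsion lies in $H_1(M;\Lambda)$.
\end{proof}

\end{document}
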